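\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sign}{sign}

\title{Even maps, reversible counters and\\ doubly exponential forbidden minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameter $\sigma$ of van der Holst and Pendavingh extends planarity and
linkless embeddability to all dimensions. Kalu\v{z}a and Tancer proved that it
bounds the Colin de Verdi\`ere number $\mu$ from above, and suggested that it may
be the more tractable of the two. We show that some forbidden minors for
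$\sigma\le k$ have $2^{2^{\Omega(k^{1/10})}}$ vertices. To our knowledge, this is
the first doubly exponential lower bound for the forbidden minors of a previously
studied graph parameter. We also show that computing $\sigma$ is PSPACE-complete,
even for graphs covered by two cliques, whereas deciding $\mu\ge k$ is in
$\exists\R$.

Both results rest on an exact formula for $\sigma$ of a graph with a large clique
attached. The formula also yields graphs whose list chromatic number exceeds
$\sigma$ by $(\frac12-o(1))\log_2\sigma$.
\end{abstract}

\section{Introduction}

Planar graphs have two forbidden minors. Linklessly embeddable graphs have seven,
none with more than ten vertices~\cite{RST}. Van der Holst and
Pendavingh~\cite{HP} placed both classes in an infinite hierarchy. Roughly, their
parameter $\sigma(G)$ is the least $k$ such that each CW-complex with
$1$-skeleton $G$ has an \emph{even map} to $\R^k$, that is, a general position map
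under which any two disjoint cells of complementary dimensions cross an even
number of times. They proved that
\begin{enumerate}[(i)]
\item $\sigma$ is minor monotone and $\sigma(K_n)=n-1$;
\item $\sigma(G)\le 2,3,4$ if and only if $G$ is outerplanar, planar, and
linklessly embeddable, respectively; and
\item adding a universal vertex to a graph with at least one edge increases
$\sigma$ by one.
\end{enumerate}
Kalu\v{z}a and Tancer~\cite{KT} proved that $\mu(G)\le\sigma(G)$, where $\mu$ is
the spectral parameter of Colin de Verdi\`ere~\cite{CdV}.

A \emph{forbidden minor for $\sigma\le k$} is a minor-minimal graph with
$\sigma>k$. By the theorem of Robertson and Seymour~\cite{RS} there are finitely
many of them, so every dimension has its own Kuratowski theorem. The examples
above might suggest that these graphs stay small. Our main result is that they do
not.

\begin{thm}\label{t:size}
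There is $c>0$ such that, for every sufficiently large $k$, some forbidden minor
for $\sigma\le k$ has at least $2^{2^{ck^{1/10}}}$ vertices.
\end{thm}

The existence of an even map is a matter of linear algebra over $\Z_2$, while
$\mu$ is defined by polynomial equations and inequalities over $\R$. This led
Kalu\v{z}a and Tancer to suggest that $\sigma$ could be computationally more
accessible than $\mu$. When $k$ is part of the input, the comparison goes the
other way.

\begin{thm}\label{t:pspace}
Given a graph $G$ and an integer $k$, it is PSPACE-complete to decide whether
$\sigma(G)\le k$. This holds even if $V(G)$ is the union of two cliques.
\end{thm}

Deciding $\mu(G)\ge k$ belongs to $\exists\R$, the class of the existential
theory of the reals~\cite[App.~A]{KT}. Hence $\sigma$ is strictly harder than
$\mu$ unless $\exists\R=\mathrm{PSPACE}$. Moreover, unless
$\mathrm{NP}=\mathrm{PSPACE}$, the certificate for $\sigma(G)>5$
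in~\cite[App.~B]{KT} has no analogue for $\sigma(G)>k$ that can be checked in time
polynomial in both $k$ and the size of $G$.

Our third result concerns coloring. Hadwiger's conjecture and its weakening
$\chi\le\mu+1$, proposed by Colin de Verdi\`ere, were recently
disproved~\cite{OA1,OA2}. The inequality $\chi\le\sigma+1$ is weaker still, and it
contains the four color theorem. We show that its list version fails, and that no
additive constant repairs it.

\begin{thm}\label{t:list}
There are graphs $G$ with arbitrarily large $\sigma(G)$ whose minimum degree and
list chromatic number are both at least
$\sigma(G)+(\frac12-o(1))\log_2\sigma(G)$.
\end{thm}

\paragraph{Related work and remaining questions.}
The largest forbidden minors for pathwidth at most $k$ have between
$2^{\Omega(k)}$ and $2^{O(k^4)}$ vertices~\cite{TUK,La}. Doubly exponential and
larger expressions have appeared as \emph{upper} bounds, for example for
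treewidth~\cite{La}, treedepth~\cite{DGT} and vertex deletion distance to a
minor-closed class~\cite{SST}. We do not know of an earlier lower bound of this
order for a parameter that was not designed or rescaled for the purpose.

Our results concern growing $k$. They do not exclude the explicit polynomial time
algorithm for $\sigma\le5$ hoped for in~\cite{KT}. We also do not decide whether
the forbidden minors can be computed from $k$, or whether $\chi\le\sigma+1$.

\paragraph{Overview of the proofs.}
We first express $\sigma(G)$ through the poset of pairs $(A,B)$ of disjoint
connected vertex sets of $G$. The key step is Theorem~\ref{t:formula}. It says
that attaching a large clique to a graph $H$ shifts $\sigma$ by the size of the
clique and discards all pairs $(A,B)$ in $H$ except those in which both $A$ and
$B$ meet each of some prescribed sets $X_1,\dots,X_m$. These sets behave like the
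clauses of a Boolean formula. As a result, $\sigma$ can detect whether two
solutions of a formula are connected by single flips. That problem is
PSPACE-complete by a theorem of Gopalan, Kolaitis, Maneva and
Papadimitriou~\cite{GKMP}.

Each clause increases $k$. However, the connectivity of $A$ and $B$ imposes
further constraints at no cost. If both sets traverse the cube of a long path,
then they wind around each other, and the winding can be changed only at the
ends. (Topological obstructions to rerouting disjoint paths are studied
in~\cite{Ito}.) This gives a counter whose capacity is proportional to the length
of the path, while $k$ does not depend on the length. On $O(n)$ such counters we
run a variant of the repeated squaring of Lipton~\cite{Li} and of Mayr and
Meyer~\cite{MM}. It can finish only if the last counter has capacity at least
$2^{2^n}$. A small forbidden minor would survive a shortening of the last path,
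which is impossible.

\paragraph{Organization.}
Section~\ref{s:pairs} contains the topological background, and
Section~\ref{s:formula} the formula for $\sigma$. Theorems~\ref{t:pspace},
\ref{t:size} and~\ref{t:list} are proved in Sections~\ref{s:complexity},
\ref{s:size} and~\ref{s:list}, respectively, except that membership in PSPACE is
deferred to Appendix~\ref{a:pspace}.

\section{Pairs of disjoint connected sets}\label{s:pairs}

\subsection{Topological preliminaries}

\paragraph{Height.}
A \emph{$\Z_2$-complex} is a CW-complex $X$ with an involution $p\mapsto -p$ that
permutes the cells freely. A continuous map commuting with the involutions is
\emph{odd}. Let $w\in H^1(X/\Z_2;\Z_2)$ be the class of the double cover
$X\to X/\Z_2$. The \emph{height} $\hgt X$ is the largest $i$ with $w^i\ne0$, and
$\hgt\emptyset=-1$. We use the following standard facts; see~\cite{CF,Ya}.

\begin{lemma}\label{l:height}
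Let $X$ and $Y$ be $\Z_2$-complexes, finite in (iii) and (iv).
\begin{enumerate}[(i)]
\item If there is an odd map $X\to Y$, then $\hgt X\le\hgt Y$.
\item $\hgt X\ge1$ if and only if some $p\in X$ is joined to $-p$ by a path.
\item If $X\neq\emptyset$ and some odd map $X\to Y$ is null-homotopic as an
ordinary map, then $\hgt Y\ge\hgt X+1$.
\item If $\Psi\colon X\to\R^d$ is odd and $\Psi^{-1}(0)$ has an odd map to $Y$,
then $\hgt X\le d+\hgt Y$.
\end{enumerate}
\end{lemma}

In (iii), the map extends to an odd map on the suspension $S^0*X$, whose height
is $\hgt X+1$. In (iv), the class $w^{\hgt Y+1}$ vanishes over a neighborhood of
$\Psi^{-1}(0)$ and $w^d$ vanishes over the complement of $\Psi^{-1}(0)$, so their
product is zero.

\paragraph{Carriers.}
Suppose that each cell of $X$ is assigned a contractible subspace of $Y$, its
\emph{carrier}, which contains the carriers of the cells meeting its boundary. By
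induction on skeleta there is a map $X\to Y$ sending each cell into its carrier.
If the assignment respects the involutions, the map can be chosen odd.

\paragraph{Posets.}
We identify a finite poset with its order complex. Two order-preserving maps that
are pointwise comparable are homotopic. A point of the order complex is a chain
with positive weights summing to one. We view it as a nondecreasing
left-continuous step function on the time interval $(0,1]$, which stays at each
element for a time equal to its weight. The \emph{duration} of a property is the
total time for which it holds. It depends continuously on the point.

\subsection{The parameter $\sigma$ as a height}

A set $A\subseteq V(G)$ is \emph{connected} if it is nonempty and $G[A]$ is
connected.

\begin{defn}
The poset $P(G)$ consists of all ordered pairs $(A,B)$ of disjoint connected sets
of $G$, ordered by inclusion in both coordinates. Its involution is
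$(A,B)\mapsto(B,A)$.
\end{defn}

We recall the description of $\sigma$ from~\cite[Thm.~19 and Sec.~6]{HP}. Every
graph $G$ has a \emph{closure}: a CW-complex $\C$ with $1$-skeleton $G$ in which
the subcomplex $\C[A]$ induced by any connected set $A$ is contractible. For a
cell $\tau$, let $V(\tau)$ be the vertex set of the smallest subcomplex containing
$\tau$. This set is connected. The \emph{deleted product} $\widetilde\C$ is the
$\Z_2$-complex formed by the cells $\tau\times\tau'$ with
$V(\tau)\cap V(\tau')=\emptyset$. For a symmetric $k$-cycle $z$ of $\widetilde\C$
over $\Z_2$, let $I(z)$ be the parity of the number of crossings of the unordered
pairs of cells in $z$ under a general position map $f\colon\C\to\R^k$. Then
$\sigma(G)$ is the least $k$ such that $I(z)=0$ for all symmetric $k$-cycles $z$.

\begin{lemma}\label{l:sigma}
If $G$ is connected, then $\sigma(G)=\hgt P(G)+1$.
\end{lemma}

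\begin{proof}
The number $I(z)$ counts the zeros on $z/\Z_2$ of the odd map
$(x,y)\mapsto f(x)-f(y)$. This map is a section of a vector bundle with top
Stiefel--Whitney class $w^k$, so $I(z)=\langle w^k,z/\Z_2\rangle$. Thus
$\sigma(G)=\hgt\widetilde\C+1$.

We get an odd map $P(G)\to\widetilde\C$ by giving a chain with largest element
$(A,B)$ the carrier $\C[A]\times\C[B]$. We get an odd map $\widetilde\C\to P(G)$
by giving $\tau\times\tau'$ the carrier formed by all elements less than or equal
to $(V(\tau),V(\tau'))$, which is a cone. Hence the heights agree.
\end{proof}

\begin{lemma}\label{l:chordal}
If $H$ is a chordal graph with clique number $\omega$, then there is an odd map
$\phi\colon P(H)\to\R^{2\omega-1}\setminus\{0\}$.
\end{lemma}

\begin{proof}
The clique complex $\Delta$ of $H$ has dimension $\omega-1$, so we may embed it in
$\R^{2\omega-1}$. For connected $A$, the complex $\Delta[A]$ is contractible, as
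one sees by removing simplicial vertices one at a time. So there is a map
$g\colon P(H)\to\Delta$ sending each chain with largest element $(A,B)$ into
$\Delta[A]$. Put $\phi(p)=g(p)-g(-p)$.
\end{proof}

\section{On the effect of attaching a large clique}\label{s:formula}

Let $H$ be a connected chordal graph with clique number $\omega$, and let
$\X=(X_1,\dots,X_m)$, $m\ge1$, be a list of nonempty subsets of $V(H)$, possibly
with repetitions. A \emph{connected transversal} is a connected set of $H$ that
meets every $X_j$. Let $P(H,\X)\subseteq P(H)$ consist of the pairs of disjoint
connected transversals.

\begin{defn}\label{d:attach}
The graph $G(H,\X)$ arises from $H$ by adding a clique $R=R_1\cup\dots\cup R_m$,
where the $R_j$ are disjoint sets of $2\omega$ new vertices each, and joining
every vertex of $R_j$ to every vertex of $X_j$.
\end{defn}

\begin{thm}\label{t:formula}
$\sigma(G(H,\X))=2\omega m+\hgt P(H,\X)+1$.
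\end{thm}

It will be essential that $|R|=2\omega m$ does not depend on the number of
vertices of $H$.

\begin{proof}
Write $G=G(H,\X)$. By Lemma~\ref{l:sigma} we must show that
$\hgt P(G)=|R|+\hgt P(H,\X)$.

\paragraph{Lower bound.}
Enumerate $R$ as $r_1,\dots,r_{|R|}$ and put $V_i=V(H)\cup\{r_1,\dots,r_i\}$. Let
$P_i$ consist of those $(A,B)\in P(G[V_i])$ for which every $r_l$ with $l>i$ has a
neighbor in $A$ and a neighbor in $B$. Then $P_0=P(H,\X)$ and $P_{|R|}=P(G)$. For
$i\geq 1$ the poset $P_i$ is nonempty, as it contains $(\{r_i\},V_{i-1})$. For
$(A,B)\in P_{i-1}$, all four pairs in
\[
(A,B)\ \le\ (A\cup\{r_i\},B)\ \ge\ (\{r_i\},B)\ \le\ (\{r_i\},V_{i-1})
\]
belong to $P_i$. So the inclusion $P_{i-1}\to P_i$ is null-homotopic, and
$\hgt P_i\ge\hgt P_{i-1}+1$ by Lemma~\ref{l:height}(iii). The lower bound
follows.

\paragraph{Upper bound.}
We construct an odd map $\Psi\colon P(G)\to\R^R$ to which
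Lemma~\ref{l:height}(iv) applies. Let $p$ be a point of $P(G)$, written as a step
function $\theta\mapsto(A_\theta,B_\theta)$. For $r\in R$, let $x_r$ be the
duration of $r\in A_\theta$ minus the duration of $r\in B_\theta$. At most one of
these two durations is nonzero. Put
\[
\bar x_r=\sign(x_r)\max\{0,|x_r|-\tfrac12\},\qquad \rho=1-\max_{r\in R}|x_r|.
\]
Thus $\rho$ is the duration of $A_\theta\cup B_\theta\subseteq V(H)$.

Suppose that $\rho>0$. Then the first pair $(A,B)$ of $p$ lies in $P(H)$. Let
$\hat A_\theta$ be the component of $H[A_\theta\setminus R]$ containing $A$, and
define $\hat B_\theta$ in the same way. The step function
$\theta\mapsto(\hat A_\theta,\hat B_\theta)$ is a point $\hat p$ of $P(H)$. On
each closed simplex, the map $p\mapsto\hat p$ is the restriction of a linear map,
so it is continuous on $\{\rho>0\}$. Let $a_j$ and $b_j$ be the durations of
$\hat A_\theta\cap X_j\ne\emptyset$ and of $\hat B_\theta\cap X_j\ne\emptyset$,
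and put
\[
\alpha_j=\max\{0,\tfrac12-a_j\},\qquad \beta_j=\max\{0,\tfrac12-b_j\}.
\]
Regard the map $\phi$ of Lemma~\ref{l:chordal} as taking values in the hyperplane
of $\R^{R_j}$ orthogonal to the all-one vector $\mathbf 1$. Define
\[
\psi_j=\rho\,\bigl((\alpha_j-\beta_j)\mathbf 1+\alpha_j\beta_j\,\phi(\hat p)\bigr)
\in\R^{R_j},
\]
and set $\psi_j=0$ if $\rho=0$. The expression in parentheses is bounded, so
$\psi_j$ is continuous on all of $P(G)$. It is also odd. We let
$\Psi=\bar x-(\psi_1,\dots,\psi_m)$.

\begin{claim*}
If $\Psi(p)=0$, then $\rho>0$ and $a_j,b_j\ge\frac12$ for all $j$.
\end{claim*}

If $\rho=0$, then $\bar x\ne0$ while all $\psi_j$ vanish. So $\rho>0$. Suppose
that $\bar x$ has a positive coordinate. Then $A_\theta$ meets $R$ for some
$\theta<\frac12$. Since $A_\theta$ is connected and $\hat A_\theta$ is a component
of $H[A_\theta\setminus R]$, some $r\in A_\theta\cap R$ has a neighbor in
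$\hat A_\theta$. Say $r\in R_j$. Then $\bar x_r>0$. Moreover $\hat A_\theta$ meets
$X_j$, so $\alpha_j=0$ and $\psi_j=-\rho\beta_j\mathbf 1$. Hence the $r$-th
coordinate of $\Psi(p)$ is positive, a contradiction. By symmetry, $\bar x$ has no
negative coordinate either. Therefore $\bar x=0$, and $\psi_j=0$ for all $j$. As
$\phi(\hat p)$ is nonzero and orthogonal to $\mathbf 1$, this gives
$\alpha_j=\beta_j$ and $\alpha_j\beta_j=0$. The claim follows.

\medskip
By the claim, if $\Psi(p)=0$ then $(\hat A_\theta,\hat B_\theta)\in P(H,\X)$ for
all $\theta>\frac12$. Sending $p$ to the step function
$\theta\mapsto(\hat A_{(1+\theta)/2},\hat B_{(1+\theta)/2})$ is therefore an odd
map $\Psi^{-1}(0)\to P(H,\X)$. Lemma~\ref{l:height}(iv) finishes the proof.
\end{proof}

\section{On the complexity of $\sigma$}\label{s:complexity}

We now encode Boolean formulas by graphs, in a form general enough for
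Section~\ref{s:size}.

\begin{defn}[System]\label{d:system}
A \emph{system} consists of a CNF formula $\Phi$ on a set $W$ of variables, two
satisfying assignments $s$ and $t$, and a possibly empty collection of disjoint
ordered triples of variables. Its \emph{size} is the number of variables plus the
number of clauses.

Suppose that each triple $(y_1,y_2,y_3)$ is given an integer \emph{capacity}
$N\ge1$. Extend the triple by new variables to a \emph{strip} $y_1,\dots,y_L$,
where $L=4N+4$. A \emph{state} is a $0/1$ assignment to all variables that
satisfies $\Phi$ and in which, on every strip,
\begin{equation}\label{e:strip}
\text{no three consecutive values are equal,}\quad\text{and}\quad y_{L-1}\ne y_L.
\end{equation}
Two states are \emph{adjacent} if they differ in one variable. The system is
\emph{solvable} with these capacities if some state extending $s$ is joined by a
walk to some state extending $t$.
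\end{defn}

\begin{prop}\label{p:simulation}
For every system of size $\ell$ there is an integer $k=O(\ell^5)$, and for every
choice of capacities there is a graph $G$, such that:
\begin{enumerate}[(i)]
\item $\sigma(G)>k$ if and only if the system is solvable with these capacities.
\item The variables of a strip are vertices of $G$, and $y_iy_j$ is an edge
exactly if $0<|i-j|\le3$. The vertices $y_4,\dots,y_{L-2}$ have no neighbors
outside the strip. Apart from the lengths of the strips, $G$ does not depend on
the capacities.
\item If there are no triples, then $V(G)$ is the union of two cliques, and $G$
and $k$ can be computed in polynomial time.
\end{enumerate}
\end{prop}

\begin{proof}
We modify the formula, construct $G$, and then verify (i).

\paragraph{The formula.}
Add two variables $u,u'$. Add the clause $u\vee\lambda$ for each literal $\lambda$
true under $s$, and the clause $u'\vee\lambda$ for each literal $\lambda$ true
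under $t$. Solvability is now equivalent to the following statement:
\begin{equation}\label{e:solvable}
\text{some state with $u=0$ is joined by a walk to some state with $u'=0$.}
\end{equation}
Discard the clauses containing a variable together with its negation. Next, split
each clause $C^+\vee C^-$ with nonempty positive part $C^+$ and nonempty negative
part $C^-$ into $C^+\vee z$ and $C^-\vee\neg z$, where $z$ is a new variable
(compare~\cite{GKMP}). The extensions of an old state form a nonempty subcube.
Two adjacent old states have extensions that agree on the new variables, because
one flip affects at most one of $C^+$ and $C^-$. So the truth
of~\eqref{e:solvable} is unchanged.

We keep the names $\Phi$ and $W$. The size is still $O(\ell)$, and each clause is
now positive or negative. Let $\X^+$ consist of the variable sets of the positive
clauses and of the sets $\{y_{L-1},y_L\}$, one for each strip. Define $\X^-$ in
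the same way from the negative clauses.

\paragraph{The graph.}
Let $T$ be the cycle on $0,1,2,3,4$ with an extra node $*$ adjacent only to $0$.
We call the nodes of $T$ \emph{types}. Let $Q$ be the set of the $15$ unordered
pairs of equal or nonadjacent types, and let $Q_\tau\subseteq Q$ consist of the
pairs containing $\tau$. Then $Q_\tau\cap Q_{\tau'}=\emptyset$ exactly if $\tau$
and $\tau'$ are adjacent.

The graph $H$ consists of a clique on $W\cup Q$ together with the strips, whose
edges are as in (ii). It is connected, and its clique number is $\omega=|W|+15$.
It is chordal, since each strip can be eliminated starting from $y_L$.

For each type $\tau$, let $\X_\tau$ consist of the one-element subsets of $Q_\tau$
and of the following sets:
\[
\begin{array}{c|ccccc}
\tau & 0 & * & 1 & 4 & 2,3\\ \hline
\text{further sets} & \X^+ & \X^- & \X^-\text{ and }\{u\} & \X^-\text{ and }\{u'\}
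& \text{none}
\end{array}
\]
A vertex set \emph{has type $\tau$} if it meets every member of $\X_\tau$. Let
$\X$ list all unions $\bigcup_\tau X_\tau$ with one $X_\tau\in\X_\tau$ for each
$\tau$. By distributivity, a set meets every member of $\X$ if and only if it has
some type. The length $m$ of $\X$ is $O(\ell^4)$.

Put $G=G(H,\X)$ and $k=2\omega m+1$. Properties (ii) and (iii) are clear. By
Theorem~\ref{t:formula}, $\sigma(G)>k$ if and only if $\hgt P(H,\X)\ge1$.

\paragraph{Odd cycles.}
Let $K$ be the graph on the connected transversals in which disjoint sets are
adjacent. As for the box complex of a graph~\cite{Ma}, we have
$\hgt P(H,\X)\ge1$ if and only if $K$ is not bipartite.

Indeed, suppose $K$ is properly $2$-colored. If $(A,B)\le(A',B')$, then $A$ and
$A'$ are both adjacent to $B$. So the color of $A$ is constant on each component
of $P(H,\X)$, and no component contains both $(A,B)$ and $(B,A)$. Conversely, all
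connected transversals meet the clique $Q$, so the union of two of them is again
one. Hence two pairs that share a coordinate lie in the same component. An odd
closed walk $A_0,A_1,\dots,A_{2l},A_0$ in $K$ then gives the sequence
\[
(A_0,A_1),\ (A_2,A_1),\ (A_2,A_3),\ \dots,\ (A_{2l},A_0),\ (A_1,A_0)
\]
within one component. It remains to show that $K$ is not bipartite exactly
if~\eqref{e:solvable} holds.

\paragraph{From states to an odd cycle.}
For a state $x$, put $A(x)=x^{-1}(1)\cup Q_0$ and
$B_\tau(x)=x^{-1}(0)\cup Q_\tau$. These sets are connected, because
by~\eqref{e:strip} each $y_i$ with $i\ge4$ has the same value as one of its three
predecessors. The set $A(x)$ has type $0$, and $B_*(x)$ has type $*$. If $x<x'$
are adjacent states, then $B_*(x')$ is a common neighbor of $A(x)$ and $A(x')$ in
$K$. So a walk from a state $x$ with $u=0$ to a state $x'$ with $u'=0$ gives a
walk of even length from $A(x)$ to $A(x')$. We close it by the five edges of
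\[
A(x'),\ B_4(x'),\ Q_3,\ Q_2,\ B_1(x),\ A(x).
\]

\paragraph{From no walk to a bipartition.}
Suppose that~\eqref{e:solvable} fails. Ignore the isolated vertices of $K$, and
fix one type for each other vertex. Adjacent vertices have adjacent types.

Consider an edge $AB$ of $K$, where $A$ has type $0$ and $B$ has type $*$, $1$ or
$4$. For each strip, both sets connect $Q$ to $\{y_{L-1},y_L\}$, so both meet
every three consecutive vertices of the strip. Therefore every assignment that is
$1$ on the variables in $A$ and $0$ on those in $B$ is a state. These assignments
form a subcube. It contains the assignment $x_A$ that is $1$ exactly on $A$, and
the assignment $x_B$ that is $0$ exactly on $B$. Thus we have attached a state to
each vertex of type $0$, $*$, $1$ or $4$, and the states of adjacent vertices are
joined by a walk.

Call such a vertex \emph{near} if its state is joined to a state with $u=0$, and
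\emph{far} otherwise. Vertices of type $1$ are near, and vertices of type $4$ are
far. Color red the near vertices of type $0$, the far vertices of types $*$ and
$4$, and all vertices of type $2$. Color the others blue. This is a proper
coloring of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pspace}]
Given a $3$-CNF formula and two satisfying assignments, it is PSPACE-complete to
decide whether they are joined by single flips through satisfying
assignments~\cite{GKMP}. This is solvability of a system without triples. Since
PSPACE is closed under complement, hardness follows from
Proposition~\ref{p:simulation}. For membership see Appendix~\ref{a:pspace}.
\end{proof}

\section{On the size of forbidden minors}\label{s:size}

\subsection{Strips as counters}

A \emph{counter graph} is a directed multigraph with a \emph{start} node, a
different \emph{finish} node, and a set of \emph{counters}, where each arc is
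labeled by at most one counter. Its size is the total number of nodes, arcs and
counters. Suppose that each counter has a capacity $N\ge1$. A \emph{run} is a
walk, using arcs in either direction, together with arbitrary initial values of
the counters. Traversing an arc forwards increments its counter, and traversing it
backwards decrements it. The value of each counter must stay in
$\{0,\dots,N\}$ throughout. A run from the start to the finish is \emph{complete}.

\begin{lemma}\label{l:tokens}
For every counter graph $D$ of size $n$ there is a system of size $O(n^2)$, with
one triple for each counter, that is solvable with given capacities if and only if
$D$ has a complete run with these capacities.
\end{lemma}

\begin{proof}
Let $(h_0,\dots,h_6)=(101,001,011,010,110,100,101)$. Subdivide every arc of $D$ by
six nodes, numbered from its tail, and forget the directions. We get a
triangle-free graph $D'$. The variables are the triples and the nodes of $D'$. The
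clauses say that
\begin{itemize}
\item some node is true, and no two distinct nonadjacent nodes are both true;
\item if the $j$-th node on an arc with label $c$ is true, then the triple of $c$
is $h_{j-1}$ or $h_j$ (this prescribes two of its variables); and
\item if a node that does not subdivide an arc with label $c$ is true, then the
triple of $c$ is $101$.
\end{itemize}
The true nodes form a node or an edge of $D'$. It follows that the satisfying
assignments, with single flips as edges, form a subdivision of $D$. At the nodes
of $D$ all triples equal $101$. Along an arc with label $c$, the triple of $c$
passes through $h_0,\dots,h_6$, and no other triple changes. Let $s$ and $t$
correspond to the start and the finish.

Consider a strip of capacity $N$. In a given state, say that there is a
\emph{token} at position $i$ if $y_i=y_{i+1}$. Condition~\eqref{e:strip} says that
no two tokens are consecutive and that all positions are at most $4N+2$. The
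variables $y_{L-1}$ and $y_L$ can never be flipped. If $y_i$ with
$2\le i\le L-2$ can be flipped, then $y_{i-1}\ne y_{i+1}$, and the flip moves a
token between positions $i-1$ and $i$. So only flips of $y_1$ change the number of
tokens. These occur in the steps $h_0\to h_1$ and $h_3\to h_4$, each of which adds
a token, and in their reverses. Hence a forward traversal of an arc adds two
tokens, and an excursion that turns back adds none. When the triple is $101$, the
tokens lie in $\{3,\dots,4N+2\}$, so there are at most $2N$ of them. Thus a walk
of states gives a run, in which the value of a counter is half the number of
tokens, rounded down.

Conversely, represent a value $v$ by the triple $101$ and tokens at the $2v$
largest even positions not exceeding $4N+2$. If $v<N$, these positions are at
least $4(N-v)+4\ge8$. The flips from $h_0$ to $h_3$ create a token and bring it to
position $3$. We slide it to position $4(N-v)+2$ by flipping variables $y_i$ with
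$i\geq4$, which do not occur in the formula. The flips from $h_3$ to $h_6$ bring a
second token to position $3$, and we slide it to position $4(N-v)$. This simulates
an increment, and its reverse simulates a decrement.
\end{proof}

\subsection{Repeated squaring}

Put $e_i=2^{2^i}$. The next proposition adapts the constructions of~\cite{Li,MM}.
In our setting the initial values cannot be prescribed, so we use the capacities
to test them.

\begin{prop}\label{p:squaring}
For every $n\ge1$ there is a counter graph $D_n$ of size $O(n)$ with a
distinguished counter, and there are capacities for all other counters, such that
$D_n$ has a complete run if and only if the distinguished counter has capacity at
least $e_n$.
\end{prop}

We use counters $a_i,b_i$ of \emph{level} $i$ and capacity $e_i$ for $0\le i<n$,
and the distinguished counter $a_n$ of level $n$. For each of these counters $z$
we define a small graph, the \emph{frame} of $z$. At level $0$ it is a directed
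path from the start to the finish with two arcs labeled $z$. If $z$ has level
$i+1$, write $a=a_i$ and $b=b_i$. The frame has nodes $v_0,\dots,v_6$, with start
$v_0$ and finish $v_6$. It has four ordinary arcs,
\[
v_2\xrightarrow{a}v_3,\qquad v_4\xrightarrow{b}v_2,\qquad v_4\xrightarrow{z}v_2,
\qquad\text{and an unlabeled one described below,}
\]
and five special arcs, termed \emph{calls} of $a$ or $b$,
\[
v_0\overset{a}{\Longrightarrow}v_1,\qquad
v_1\overset{b}{\Longrightarrow}v_2,\qquad
v_2\overset{b}{\Longrightarrow}v_3,\qquad
v_1\overset{a}{\Longrightarrow}v_5,\qquad
v_5'\overset{a}{\Longrightarrow}v_5 .
\]
Here $v_5'$ is one further node, and the unlabeled arc is $v_5'\to v_6$.

The counter graph $\Pi(z)$ is defined recursively from the frame of $z$. Each call
of $z'$ from $v$ to $v'$ is replaced by a copy of $\Pi(z')$, an unlabeled arc from
$v$ to its start, and an unlabeled arc from its finish to $v'$. Only $z$ and
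counters of lower level occur in $\Pi(z)$.

\begin{lemma}\label{l:exact}
Let $z$ have level $i$.
\begin{enumerate}[(i)]
\item Every complete run in $\Pi(z)$ increases $z$ by exactly $e_i$. Every run from
the start to the start, or from the finish to the finish, leaves $z$ unchanged.
\item If $z$ has capacity at least $e_i$, then some complete run takes $z$ from $0$
to $e_i$, and begins and ends with all counters of lower level at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Level $0$ is clear. Let $z$ have level $i+1$, and write $a=a_i$, $b=b_i$, $e=e_i$.

For (i), cut a run at its visits to the nodes of the frame. By induction, a piece
that enters a call and returns to the same end changes none of $a,b,z$. A piece
that crosses a call changes only the called counter among $a,b,z$, and changes it
by exactly $e$. As its capacity is $e$, this counter is $0$ at the tail of the call
and $e$ at the head. One now checks, arc by arc, that the following quantity has
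the same value at all visits:
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{at }v_0: & z & \text{at }v_3: & z+ea+b-e^2-2e\\
\text{at }v_1: & z+ea-e^2 & \text{at }v_4: & z+ea+b-e^2-e+1\\
\text{at }v_2: & z+ea+b-e^2-e & \text{at }v_5,v_5',v_6: & z-e^2.
\end{array}
\]
Since $e^2=e_{i+1}$, this proves (i).

For (ii), go from $v_0$ through $v_1$ to $v_2$, arriving with $a=b=e$. Repeat the
following round $e$ times. First go from $v_2$ to $v_4$ and back $e$ times, each
time decrementing $b$ and incrementing $z$. Then go to $v_3$ by the call, which
restores $b=e$, and return to $v_2$ by the ordinary arc, which decrements $a$.
After the last round $a=0$, $b=e$ and $z=e^2$. Continue through $v_1$, $v_5$ and
$v_5'$ to $v_6$, arriving with $a=b=0$.
\end{proof}

The graph $\Pi(a_n)$ is exponentially large. We compress it by storing the current
node in additional counters.

\begin{proof}[Proof of Proposition~\ref{p:squaring}]
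For each node and each call of each frame, introduce a counter of capacity one,
called a \emph{flag}. The \emph{address} of a node of $\Pi(a_n)$ is the set
consisting of the frame node of which it is a copy and of the calls within which it
lies. So an address has exactly one frame node, and exactly one call from a frame
of each higher level. Consider the following $O(n)$ \emph{moves}:
\begin{itemize}
\item for an ordinary arc from $v$ to $v'$ in a frame, replace $\{v\}$ by $\{v'\}$
and increment its counter, if it has one;
\item for a call $\gamma$ of $z$ from $v$ to $v'$, where the frame of $z$ has start
$p$ and finish $q$, replace $\{v\}$ by $\{\gamma,p\}$, or replace $\{\gamma,q\}$
by $\{v'\}$.
\end{itemize}
If an address contains one side of a move, then exchanging it for the other side
corresponds to traversing an arc of $\Pi(a_n)$. Every arc arises in this way.

The graph $D_n$ has a central node $o$ and the following parts, which are disjoint
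except for $o$. For each move there is a cycle through $o$ that decrements the
flags of the old side, increments those of the new side, and then increments the
counter of the move, if any. (A decrement is an arc directed against the direction
of travel.) There is a path from the start to $o$ that increments and immediately
decrements each flag in turn, and then increments the flag of the start of the
frame of $a_n$. Finally, there is one step from $o$ to the finish that decrements
the flag of the finish of the frame of $a_n$.

Consider a complete run. The initial path can be traversed only if all flags begin
at $0$. So at the first visit to $o$, the flags with value $1$ form the address of
the start of $\Pi(a_n)$. Between consecutive visits to $o$ the run performs one
move, forwards or backwards, or has no net effect. Hence the visits to $o$ trace a
run in $\Pi(a_n)$, and this run is complete when the finish of $D_n$ is first
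reached. By Lemma~\ref{l:exact}(i), the capacity of $a_n$ is at least $e_n$.
Conversely, the run of Lemma~\ref{l:exact}(ii) can be carried out in $D_n$ move by
move.
\end{proof}

\subsection{Shortening a strip}

Apply Lemma~\ref{l:tokens} and Proposition~\ref{p:simulation} to $D_n$. Let $G_N$
be the graph obtained when the distinguished counter has capacity $N$. We get an
integer $k_n=O(n^{10})$, independent of $N$, such that
\begin{equation}\label{e:threshold}
\sigma(G_N)>k_n\quad\Longleftrightarrow\quad N\ge2^{2^n}.
\end{equation}

\begin{lemma}\label{l:pump}
If a graph $F$ with $f$ vertices is a minor of some $G_N$, then it is a minor of
some $G_N$ with $N\le2^{15}(f+1)^5$.
\end{lemma}

\begin{proof}
Take $N$ minimal, and label each vertex in a branch set of a model of $F$ by the
corresponding vertex of $F$. Let $y_1,\dots,y_{4N+4}$ be the strip of the
distinguished counter. For $1\le i\le N$ put $Y_i=\{y_1,\dots,y_{4i+2}\}$, and call
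the first three and the last three vertices of $Y_i$ its \emph{ports}. By
Proposition~\ref{p:simulation}(ii), only ports have neighbors outside $Y_i$. Record
\begin{enumerate}[(a)]
\item the label, or absence of a label, at each of the last three ports;
\item which pairs of ports are joined by a path inside $Y_i$ within one branch set;
and
\item the labels that occur in $Y_i$, and the pairs of distinct labels that occur
on edges inside $Y_i$.
\end{enumerate}
There are at most $(f+1)^3$ possibilities for (a) and $2^{15}$ for (b). The sets in
(c) grow with $i$, so they take at most $1+f+\binom f2\le(f+1)^2$ values. If
$N>2^{15}(f+1)^5$, then the records agree for some $i<j$.

Substitute the labeled graph on $Y_i$ for the one on $Y_j$, matching the ports. We
obtain a labeling of $G_{N-(j-i)}$. By (a) and (c), all labels and all adjacencies
between distinct labels are still present. A label that does not occur on a port
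has its branch set either inside $Y_i$ or outside $Y_j$, by (c), and this set is
unchanged. For any other label, each vertex of the new branch set is joined within
it to a port, and by (b) these ports remain joined to each other. So the labeling
is a model of $F$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Let $k_n\le Cn^{10}$ for all $n\geq 1$, and put $n=\lfloor(k/C)^{1/10}\rfloor$. Let
$G_N^+$ arise from $G_N$ by adding $k-k_n$ universal vertices.
By~\eqref{e:threshold}, $\sigma(G_N^+)>k$ if and only if $N\ge2^{2^n}$. For
$N=2^{2^n}$ the graph $G_N^+$ therefore has a minor $F$ that is a forbidden minor
for $\sigma\le k$. Let $f=|V(F)|$.

Delete from $F$ the at most $k-k_n$ vertices whose branch sets contain an added
vertex. The remaining graph is a minor of $G_N$, and so, by Lemma~\ref{l:pump}, of
some $G_{N'}$ with $N'\le2^{15}(f+1)^5$. Then $F$ is a minor of $G_{N'}^+$, which
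gives $\sigma(G_{N'}^+)>k$. Hence $2^{15}(f+1)^5\ge N'\ge2^{2^n}$, and the theorem
follows.
\end{proof}

\section{On the relation between $\sigma$ and list coloring}\label{s:list}

We glue many copies of a graph along a clique, one copy for each coloring of the
clique. This method was used against the list version of Hadwiger's conjecture by
Bar\'at, Joret and Wood~\cite{BJW}, and by Steiner~\cite{St} with pieces covered
by two cliques. What we add is the upper bound on $\sigma$. Clique sums are
treated in~\cite{HP}; we include a short proof of the case we need.

\begin{lemma}\label{l:sum}
Let $Q$ be a nonempty clique of a connected graph $G_0$, and let $G$ be a union of
copies $G_1,\dots,G_t$ of $G_0$ that share $Q$ and are otherwise disjoint. Then
$\sigma(G)\le\sigma(G_0)+1$.
\end{lemma}

\begin{proof}
Put $\Psi(A,B)=\sign(i-j)$ if $A\subseteq V(G_i)\setminus Q$ and
$B\subseteq V(G_j)\setminus Q$, and $\Psi(A,B)=0$ if $A$ or $B$ meets $Q$. No chain
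of $P(G)$ takes both values $1$ and $-1$. So the zero set of the linear extension
of $\Psi$ is the subposet $Y$ on which $\Psi=0$.

Let $U=\bigcup_{i\geq 1}P(G_i)$. For $(A,B)\in Y$, let $U(A,B)$ consist of the
elements of $U$ that are less than or equal to $(A,B)$. Since $Q$ is a clique, the
sets $A\cap V(G_i)$ and $B\cap V(G_i)$ are connected or empty. If $A$ or $B$
misses $Q$, then $U(A,B)$ has a largest element. Otherwise $U(A,B)$ is a union of
cones, one for each $i$, any two of which intersect in the cone below
$(A\cap Q,B\cap Q)$. In both cases it is contractible. Using it as the carrier of
the chains with largest element $(A,B)$, we get an odd map $Y\to U$. Identifying
the copies gives an odd map $U\to P(G_0)$. Now apply Lemmas~\ref{l:height}(iv)
and~\ref{l:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:list}]
Let $d\ge2$, let $H$ be the complete graph on a set $Q$ of $2d-1$ vertices, and let
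$\X$ list the $d$-element subsets of $Q$. Each transversal has at least $d$
elements, so $P(H,\X)=\emptyset$. By Theorem~\ref{t:formula}, the graph
$G_0=G(H,\X)$ satisfies
\[
\sigma(G_0)=|R|=(4d-2)\binom{2d-1}{d}\le d\,4^d .
\]
For $r\in R$, let $X(r)$ be the set of its $d$ neighbors in $Q$.

Take disjoint sets of colors $\Lambda$ and $\Lambda'$ with $|\Lambda|=|R|+d-1$ and
$|\Lambda'|=|R|-1$. Form $G$ as in Lemma~\ref{l:sum}, with one copy of $G_0$ for
each injection $g\colon Q\to\Lambda$. Then $|R|\le\sigma(G)\le|R|+1$. Give the
vertices of $Q$ the list $\Lambda$. In the copy belonging to $g$, give $r\in R$ the
list $\Lambda'\cup g(X(r))$. All lists have size $|R|+d-1$. A proper coloring from
these lists would restrict to some injection $g$ on $Q$, and would then color the
corresponding copy of the clique $R$ from $\Lambda'$, which is too small. So the
list chromatic number is at least $|R|+d$.

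Each vertex outside $Q$ has degree $|R|+d-1$. Each vertex of $Q$ has larger degree,
as it is adjacent to more than half of every copy of $R$. Finally,
$d\ge(\frac12-o(1))\log_2\sigma(G)$.
\end{proof}

\appendix

\section{A polynomial space algorithm for $\sigma$}\label{a:pspace}

Edgeless graphs are trivial. Otherwise we add a universal vertex and increase $k$
by one. So we may assume that $G$ is connected, has $n$ vertices, and
$1\le k<n$. By Lemma~\ref{l:sigma}, $\sigma(G)\le k$ if and only if $w^k=0$ on
$P(G)/\Z_2$.

Order $V(G)$ linearly. Let $\varepsilon(A,B)$ be $0$ if the first vertex of
$A\cup B$ lies in $A$, and $1$ otherwise. The class $w$ is represented by the
symmetric cochain $(p<p')\mapsto\varepsilon(p)+\varepsilon(p')$. Hence $w^k$ is
represented by the indicator of the chains $p_0<\dots<p_k$ along which
$\varepsilon$ alternates. We must decide whether this cochain is the coboundary of
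a symmetric cochain.

This is a linear system over $\Z_2$ with $2^{O(n^2)}$ equations and unknowns, and
each of its coefficients can be computed in polynomial time. The rank of a matrix
over $\Z_2$ can be computed in uniform $\mathrm{NC}^2$~\cite{Mu}, and therefore in
space polylogarithmic in the size of the matrix~\cite{Bo}. Recomputing each
coefficient whenever it is needed, we decide solvability in space polynomial in
$n$.

\end{document}
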